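\documentclass{amsart}
\usepackage{mathtools, amssymb}
\usepackage[paper=a4paper, margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\let\ot\otimes
\def\rgen{r_{\mathrm{gen}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Kronecker-Koszul flattenings up to the generic rank]{Kronecker-Koszul flattenings up to the generic rank:\\ determinantal equations for all secant varieties}
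\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dole\v z\'alek and Micha\l ek separated the $n$-th secant variety from the $n$-th cactus variety in $\CC^n\ot\CC^n\ot\CC^n$ by minors of a Kronecker-Koszul flattening. For all large $n$, we show that such flattenings separate the $r$-th secant and cactus varieties whenever these differ, that is, for $14\leq r<\lceil n^3/(3n-2)\rceil$. For small $r$ one first projects the factors. Up to $r=(\frac13-\varepsilon)n^2$, the entries of our flattenings have degree polynomial in $n$. We also prove that, after a translation by the unit tensor, the entries of a single Kronecker-Koszul flattening generate the ideal of any given secant variety of any three-factor Segre variety.
\end{abstract}

\maketitle
\vspace{-1.2em}
\begin{flushright}
\small{\itshape ``Give me a place to stand, and I will move the earth.''}\par\smallskip
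-- attributed to Archimedes
\end{flushright}

\section{Introduction}
\label{sec:intro}

A tensor has border rank greater than $r$ when it violates an equation of $\sigma_r$, the $r$-th secant variety of the Segre variety. In $\CC^n\ot\CC^n\ot\CC^n$ there are nonzero equations for every $r$ below the \emph{generic rank} $\rgen(n)$, which equals $\lceil n^3/(3n-2)\rceil$ for $n\neq3$ \cite{Lic85}. The best understood equations are minors of \emph{flattenings}, that is, of matrices built from the tensor, such as the Koszul and Young flattenings of \cite{LO13}.

These equations cover only a small part of the range. When a flattening is linear and its rank is bounded by subadditivity, the resulting minors also vanish on the \emph{cactus variety} $\kappa_r\supset\sigma_r$, which is the whole space for $r\geq 6n-4$ \cite{Gal17, Buc26}; see also \cite{EGOW18}. Lovitz \cite{Lov26} recently showed that this method gives no equations beyond $r=2n-2$. Combining it with border substitution, he also found explicit tensors of border rank at least $3n-o(n)$.

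Dole\v z\'alek and Micha\l ek \cite{DM26} introduced \emph{Kronecker-Koszul flattenings}, which depend nonlinearly on the tensor. Their main theorem states that, for $n\geq14$, the minors of size $n(n-1)(n-2)+1$ of one of them, the tangency flattening, vanish on $\sigma_n$ but not on $\kappa_n$. For subsequent work on interpretations of flattenings we refer to \cite{DJOSS26}. It is asked in \cite{DM26} how much of the secant varieties can be described by flattenings of this kind. As far as we know, none was known to give an equation for superlinear $r$.

Our main result reaches the last proper secant variety. We denote the unit tensor by $I_n$.

\begin{theorem}
\label{thm:range}
Let $n\geq3$ be odd or sufficiently large, and suppose that
\[\min\{6n-4,\ n+13\sqrt r\}\leq r<\rgen(n).\]
Then there is a Kronecker-Koszul flattening $\Phi$ on $\CC^n\ot\CC^n\ot\CC^n$ whose minors of size $\rk\Phi(I_n)+1$ all vanish on $\sigma_r$, but do not all vanish on $\kappa_r$. If $r\leq(\frac13-\varepsilon)n^2$ with $\varepsilon>0$, then $\Phi$ can be chosen with entries of degree $O_\varepsilon(n^c)$, where $c$ is an absolute constant.
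\end{theorem}

In particular, Kronecker-Koszul flattenings certify the generic border rank, about $n^2/3$, for tensors of cactus rank at most $6n-4$. If one may first project the factors, as is customary for Koszul flattenings, then for large $n$ the lower limit on $r$ drops to the optimal value $14$ (Corollary~\ref{cor:whole}). If one may add a unit tensor, then there is no restriction on the format or on the rank, and one obtains the whole ideal.

\begin{theorem}
\label{thm:ideal}
Let $n_1,n_2,n_3,r\geq1$ and let $n\geq n_1+n_2+n_3$ be odd. Embed $\CC^{n_1}\ot\CC^{n_2}\ot\CC^{n_3}$ in $\CC^n\ot\CC^n\ot\CC^n$ using three pairwise disjoint sets of coordinates. There is a Kronecker-Koszul flattening $\Phi$ such that the entries of $\Phi(I_n+T)$, as polynomials in $T\in\CC^{n_1}\ot\CC^{n_2}\ot\CC^{n_3}$, generate the ideal of $\sigma_r$. In particular, $T$ has border rank at most $r$ if and only if $\Phi(I_n+T)=0$.
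\end{theorem}

Both theorems concern \emph{all} minors of a given size, and this is the source of the difficulty. Every form is a linear combination of entries of $T^{\ot k}$, but a Kronecker-Koszul flattening is specified by combinatorial data and has no coefficients to adjust. We show that coefficients and sums can be encoded in the data. The outcome is Theorem~\ref{thm:universal}: near the unit tensor, every equivariant matrix of forms with rational coefficients has the same ideals of minors as some Kronecker-Koszul flattening. In Section~\ref{sec:applications} we apply this to matrices which detect $\sigma_r$.

Several ingredients come from earlier work. The networks we use are close to the obstruction designs of B\"urgisser and Ikenmeyer \cite{BI13}. The universality statement is in the spirit of von Staudt's constructions and of Valiant's theorem on determinants \cite{Val79}. The idea of computing with symmetrizers, antisymmetrizers and a supply of reference vectors appears in quantum information theory \cite{RV05}. Equations of polynomial degree for quadratic $r$ were shown to exist by Kumar and Volk \cite{KV22}, whose dimension count we use. Determinantal expressions of exponential size for equations of general parametrized varieties are given in \cite{CT23}. What is new here is that such equations are obtained from rank conditions within the class defined in \cite{DM26}.

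Unlike the tangency flattening, our matrices are at least exponentially large, and we obtain no new lower bound for an explicit tensor. Their rank on $\sigma_r$ is also not found by subadditivity. Indeed, the general bound of \cite{DM26} is vacuous for $r\geq5n-4$; see Remark~\ref{rem:chromatic}.

\section{Preliminaries \& notation}
\label{sec:preliminaries}

We write $[n]=\{1,\dots,n\}$. Let $A$, $B$, $C$ be complex vector spaces of dimension $n\geq3$ with fixed bases $a_i$, $b_i$, $c_i$. Put
\[V=A\ot B\ot C,\qquad G=\GL(A)\times\GL(B)\times\GL(C),\qquad I_n=\sum_{i=1}^n a_i\ot b_i\ot c_i.\]
The letter $E$ stands for any of $A$, $B$, $C$. Its \emph{volume forms} are the determinant tensors $\omega_E\in(E^*)^{\ot n}$ and $\omega_E^*\in E^{\ot n}$. We denote by $1$ and $s$ the identity and the swap in $\End(E\ot E)$. On an $m$-th tensor power, $s_{ij}$ swaps the factors $i$ and $j$, and $\Sigma_m$ is the sum of all permutations of the factors.

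We regard $\sigma_r$ and $\kappa_r$ as cones in $V$. They are the closures of the unions of linear spans of $r$ points, respectively of subschemes of length at most $r$, of the Segre variety. We have $\kappa_r+\kappa_{r'}\subset\kappa_{r+r'}$ and, by \cite{Buc26},
\begin{equation}
\label{eq:cactus}
\kappa_{6n-4}=V.
\end{equation}

A \emph{tensor space} is a tensor product of copies of $A$, $B$, $C$ and their duals. A \emph{covariant} is a homogeneous polynomial map $F$ from $V$ to a tensor space which is equivariant for $\SL(A)\times\SL(B)\times\SL(C)$. By homogeneity, there is a character $\chi$ of $G$ with
\begin{equation}
\label{eq:character}
gF(g^{-1}T)=\chi(g)F(T)\qquad\text{for all }g\in G.
\end{equation}

We recall the construction of \cite[Section 3]{DM26}. Choose $k\geq1$, a set partition of $[k]$ for each $E\in\{A,B,C\}$, and an integer $d_\lambda\geq0$ for each block $\lambda$ of these partitions. Apply to $T^{\ot k}$ the tensor product of the maps
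\begin{equation}
\label{eq:block}
E^{\ot\lambda}\to\bigwedge^{d_\lambda}E^*\ot\bigwedge^{d_\lambda+|\lambda|}E,\qquad \bigotimes_{t\in\lambda}v_t\mapsto\Bigl(x\mapsto\bigwedge_{t\in\lambda}v_t\wedge x\Bigr).
\end{equation}
Assigning each exterior power either to the rows or to the columns gives a \emph{Kronecker-Koszul flattening} of \emph{degree} $k$.

A \emph{network} in given tensors is obtained from a tensor product of copies of them, called \emph{vertices}, by contracting some pairs of mutually dual factors. The remaining factors, which may be reordered, are its \emph{legs}. The \emph{size} of a network is its number of vertices. Compositions and partial traces of operators are networks. Linear combinations are not allowed.

\section{Universality of Kronecker-Koszul flattenings}
\label{sec:universality}

Before stating the theorem, we make precise what it means to build a tensor out of $T$ and wedge products.

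\begin{definition}
A \emph{basic network} is a network in the variable tensor $T\in V$ and $\omega_A$, $\omega_B$, $\omega_C$. A polynomial map $X$ from $V$ to a tensor space is \emph{constructible} if some basic network equals $X(T)\ot h(T)$ on a Zariski neighborhood of $I_n$, where $h$ is a regular map to a tensor space and $h(I_n)\neq0$. The size of this network is the \emph{cost}.
\end{definition}

Basic networks are covariants. A network in constructible tensors is constructible, and the costs add up. We will construct, in this order, the forms $\omega_E^*$, the symmetrizers, and finally all covariants with rational coefficients.

\subsection{Dual volume forms}

\begin{lemma}
\label{lem:delta}
For some even $m\leq2n$ there is a basic network $\delta$ without legs, containing $m$ copies of each of $\omega_A$, $\omega_B$, $\omega_C$, such that $\delta(I_n)\neq0$.
\end{lemma}
\begin{proof}
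Choose a prime $p$ with $n<p\leq2n$ and let $m=p-1$. Consider a set $\mathcal S\subset[m]^2$ with $n$ cells in each row and column. Place a copy of $T$ in each cell of $\mathcal S$. Contract each row with one $\omega_A$ and one $\omega_B$, and each column with one $\omega_C$. Call this network $\delta_{\mathcal S}$. Then $\delta_{\mathcal S}(I_n)$ counts the fillings of $\mathcal S$ by symbols from $[n]$ without repetitions in rows or columns, each weighted by the product of the signs of its columns.

Let $\ell$ be the number of Latin squares of order $m$, weighted in the same way. Sorting them by the positions of the symbols $n+1,\dots,m$ writes $\ell$ as a sum of terms $\pm\delta_{\mathcal S}(I_n)$. So it is enough to know that $\ell\neq0$, which is a theorem of Glynn \cite{Gly10}. We recall a proof. The number $\ell$ is the coefficient of $\prod_{i,j} x_{ij}$ in $\det(x_{ij})^m$. In characteristic $p$, the group $\GL_m$ acts on the one-dimensional top degree part of $\overline{\mathbb F}_p[w_1,\dots,w_m]/(w_1^p,\dots,w_m^p)$ by $\det^{p-1}$. Thus $\det(x_{ij})^m$ is congruent to the coefficient of $\prod_j w_j^m$ in $\prod_i(\sum_jx_{ij}w_j)^m$, and $\ell\equiv(m!)^m\not\equiv0\pmod p$.
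\end{proof}

Deleting one copy of $T$ from $\delta$ gives a basic network $T^\vee\in V^*$. We rescale both so that $\delta(I_n)=1$ and $\langle T^\vee,T\rangle=n\delta(T)$.

\begin{lemma}
\label{lem:dual}
If $T$ is supported on $X\times Y\times Z$ for pairwise disjoint $X,Y,Z\subset[n]$, in particular if $T=0$, then $(I_n+T)^\vee=\sum_ia_i^*\ot b_i^*\ot c_i^*$ and $\delta(I_n+T)=1$.
\end{lemma}
\begin{proof}
A nonzero term in the expansion of $(I_n+T)^\vee$ assigns a triple of indices to each cell, including the deleted one. Every index occurs exactly $m$ times in each of the three positions. The triples in the remaining cells are either diagonal or lie in $X\times Y\times Z$. Suppose that $(x,y,z)\in X\times Y\times Z$ is among them. In these cells, $x$ then occurs more often in the first position than in the second, and $z$ more often in the third than in the second. The second index of the deleted cell would have to be both $x$ and $z$, which is impossible.

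Hence the remaining triples are diagonal, and so is the deleted one. Thus $(I_n+T)^\vee=I_n^\vee$ is a diagonal tensor. As $m$ is even, it is invariant under simultaneous permutations of the three bases. The normalization gives both formulas.
\end{proof}

\begin{lemma}
\label{lem:volume}
The forms $\omega_E^*$ are constructible at cost polynomial in $n$. So are the antisymmetrizers on $E^{\ot j}$ for $j\leq n$, in particular $\id_E$ and $1-s$.
\end{lemma}
\begin{proof}
Contract each of the three legs of $T^\vee$ with its own copy of $T$. This network has six legs, and at $I_n$ it equals $\sum_i(a_i\ot b_i\ot c_i)^{\ot2}$. Take $n$ copies of it and single out one of the six positions, of type $E$. In each of the other five positions, contract the $n$ legs with a volume form. Exchanging two copies changes the sign by $(-1)^5$. Hence, for every $T$, the result is alternating and so is a multiple of $\omega_E^*$. At $I_n$ it equals $\omega_E^*$.

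Contracting $\omega_E$ with $\omega_E^*$ along $n-j$ factors gives a nonzero multiple of the antisymmetrizer.
\end{proof}

The next lemma connects networks to flattenings.

\begin{lemma}
\label{lem:flattening}
Let $F:V\to U\ot W$ be a covariant, viewed as a matrix, which is constructible at cost $M$. There are a Kronecker-Koszul flattening $\Phi$, of degree polynomial in $n$ and $M$, and a $G$-stable open set $\Omega\ni I_n$ such that, for every $t$, the $t$-minors of $\Phi$ and of $F$ generate the same ideal sheaf on $\Omega$.
\end{lemma}
\begin{proof}
Take a basic network equal to $F\ot h$ near $I_n$. Composing some legs with the constructible map $\id_E$, we may assume that every volume form is contracted with at least one copy of $T$. Assign the legs of $U$ to the rows and all other legs to the columns. Some coordinate of $h$ is invertible near $I_n$, so there this matrix has the same ideals of minors as $F$.

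Number the copies of $T$ by $[k]$. For each vertex $\omega_E$, let $\lambda$ be the set of copies contracted with it and let $d_\lambda$ be its number of row legs. Identify $\bigwedge^{d_\lambda+|\lambda|}E$ with $\bigwedge^{n-d_\lambda-|\lambda|}E^*$. Up to a nonzero constant, the vertex is then the map \eqref{eq:block} followed by the inclusions of both exterior powers into tensor powers. Each uncontracted factor of a copy of $T$ gives a singleton block with $d_\lambda=0$. Thus our matrix arises from a Kronecker-Koszul flattening $\Phi$ by constant injective linear maps on both sides. These preserve ideals of minors.

Finally, the ideals of minors of $\Phi$ and of $F$ are $G$-stable, so the open set on which they agree is $G$-stable as well.
\end{proof}

\subsection{Symmetrizers}

\begin{lemma}
\label{lem:odd}
If $\dim E=n\geq3$ is odd, then a nonzero multiple of $1+s$ is a network in two copies of $\omega_E$ and two copies of $\omega_E^*$.
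\end{lemma}
\begin{proof}
Consider the network with coordinates
\[N^{j_1j_2}_{i_1i_2}=\sum\omega(i_1,J_{11},J_{12})\,\omega(i_2,J_{21},J_{22})\,\omega^*(j_1,J_{11},J_{21})\,\omega^*(j_2,J_{12},J_{22}),\]
where the four tuples $J_{11},\dots,J_{22}$ range over $[n]^{(n-1)/2}$. It is $\SL(E)$-invariant, hence a combination of $1$ and $s$. Exchanging $J_{11}$ with $J_{21}$ and $J_{12}$ with $J_{22}$ changes the last two factors by the same sign. So $N$ is symmetric in $i_1,i_2$ and is a multiple of $1+s$.

In a nonzero term of $N^{11}_{11}$, the tuple $J_{21}$ is a rearrangement of $J_{12}$, and $J_{22}$ is a rearrangement of $J_{11}$. Each tuple occurs twice, so rearranging it does not change the term. Every nonzero term is therefore a square, and $N\neq0$.
\end{proof}

\begin{lemma}
\label{lem:arithmetic}
For integers $(x,y)\neq(0,0)$, a nonzero multiple of $x+ys$ is a network in $\id_E$, $1+s$ and $1-s$ of size $O(|x|+|y|)$.
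\end{lemma}
\begin{proof}
Let $Q=\QQ1\oplus\QQ s$ be the space of rational invariant operators on $E\ot E$. The form $\tr(qq')$ is nondegenerate on $Q$. Let $\Gamma\subset\PGL(Q)$ consist of the classes of invertible maps $L$ for which $L(q)$ is a network in $\id_E$, $1\pm s$ and one copy of $q$. Equivalently, $\tr(L(q)q')$ is such a network with one copy each of $q$ and $q'$. Hence $\Gamma$ is closed under composition and under the adjoint $L\mapsto L^*$.

We first show that $\Gamma$ is a group. On $E^{\ot4}$ put
\[\Theta(q,q')=(1-s_{13})(1+s_{24})\,(q\ot q')\,(1+s_{13})(1+s_{24}).\]
Conjugating $q\ot q'$ by $s_{13}s_{24}$ gives $\Theta(q',q)=-\Theta(q,q')$. Further, $\Theta(1,s)$ is nonzero on $v\ot w\ot v\ot w$ for independent $v,w$. Its transpose is the same product in reverse order. Thus $\tr(\Theta(q,q')\Theta(1,s)^{\mathsf t})$ is a network defining a nonzero alternating form on $Q$. Write it as $\tr(J(q)q')$, so that $J\in\Gamma$. Since $J^*=-J$ and $\dim Q=2$, the map $J^2$ is scalar. For every $L$ we have $L^*JL=\det(L)J$. Hence for $L\in\Gamma$ the inverse is $JL^*J\in\Gamma$. Inversion increases the size by only a constant.

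Next we find a translation in $\Gamma$. On $\mathbb P(Q)$ we use the coordinate $u$ of $u+s$, and also $z=(u-1)/(u+1)$. The latter is the ratio of the eigenvalues on $\bigwedge^2E$ and $S^2E$, so it is multiplicative. The maps $L_\pm(q)=\tr_3\bigl((\pm1+s_{13})(\id_E\ot q)\bigr)$, where $\tr_3$ is the partial trace over the third factor, act by $u\mapsto(1\pm n)u\pm1$. Therefore $L=L_-L_+^{-1}$ sends $u=1$ to $u=-1$, and $u=-1$ to $u=(n-3)/(n+1)$. In the coordinate $z$, it sends $0$ to $\infty$ and $\infty$ to $z_0=-2/(n-1)$. Multiplication by $s$ is the involution $\tau(z)=-z$. Its conjugate $L\tau L^{-1}$ fixes $\infty$ and $z_0$, so it is $z\mapsto 2z_0-z$. Composing with $\tau$ gives $z\mapsto z+2z_0$.

Starting from $1+s$, which has $z=0$, we obtain for each integer $j$ a network $q_j$ of size $O(|j|+1)$ with $z=2z_0j$. For $j'\neq0$, multiplication by $q_{j'}$ lies in $\Gamma$. Applying its inverse to $q_j$ gives $z=j/j'$. Take $j=x-y$ and $j'=x+y$; the case $j'=0$ is $1-s$.
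\end{proof}

Higher symmetrizers now come from a product formula going back to Jucys \cite{Juc66}:
\begin{equation}
\label{eq:jucys}
(1+s_{1,j+1})(2+s_{2,j+1})\cdots(j+s_{j,j+1})\,\Sigma_j=j!\,\Sigma_{j+1}.
\end{equation}
To check it, expand the product. After multiplication by $\Sigma_j$, each nonconstant monomial may be replaced by its rightmost transposition. The constant term is $j!$, and $s_{i,j+1}$ receives the coefficient $\prod_{l<i}(l+1)\prod_{i<l\leq j}l=j!$. Consequently, up to a nonzero constant, $\Sigma_m$ is a network in $\id_E$ and $1\pm s$ of size polynomial in $m$.

\subsection{Frames}

A \emph{frame} of $E$ is a tuple $v_0,\dots,v_n\in E$, any $n$ members of which are independent. It determines a basis $e_1,\dots,e_n$ by $e_i\in\CC v_i$ and $\sum_ie_i=v_0$. We write $e_{ij}=e_i\ot e_j^*$.

\begin{lemma}
\label{lem:frame}
Let $\Lambda$ be a tensor with $p\geq1$ factors, each $E$ or $E^*$, whose coordinates in the basis $e_i$ are fixed integers of absolute value at most $M$. Up to a nowhere vanishing regular function of the frame, $\Lambda$ is a network in $\omega_E$, $\omega_E^*$, $1+s$ and $v_0,\dots,v_n$, of size polynomial in $n^p$ and $M$.
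\end{lemma}
\begin{proof}
We ignore nowhere vanishing factors. Contracting $\omega_E$ with $n-1$ vectors of the frame gives the covectors $e_i^*$ and $e_i^*-e_j^*$. By Lemma~\ref{lem:arithmetic} we have $1+ts$ for every $t\in\QQ$. If $\xi(v)=1$, contracting its second input with $v$ and its second output with $\xi$ gives $\id_E+t\,v\ot\xi$. From the pairs $(v,\xi)=(e_i,e_i^*)$ we get all rational diagonal matrices. Using also $(e_i,e_i^*-e_j^*)$ we get
\[(\id_E+e_{ii}-e_{ij})(\id_E-\tfrac12e_{ii})=\id_E-e_{ij}.\]
Products of these give all rational matrices, and hence the covector $\sum_ie_i^*$.

Let $D_i=(\id_E-2e_{ii})\ot\id_E$. For $j\neq l$, the operator $D_i(1+s)D_i$ acts on $\langle e_j\ot e_l,e_l\ot e_j\rangle$ as $1-s$ if $i\in\{j,l\}$, and as $1+s$ otherwise. Since $n\geq3$,
\[\prod_{i=1}^nD_i(1+s)D_i=2^n\sum_{j=1}^ne_{jj}\ot e_{jj}.\]
Join copies of this tensor in a chain and contract the unwanted legs with $\sum_i e_i$ or $\sum_i e_i^*$. This gives all tensors $\sum_je_j^{\ot l}\ot(e_j^*)^{\ot l'}$. With them we can raise and lower indices, and take entrywise products.

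We may now assume $\Lambda\in E^{\ot p}$. It is the entrywise product of the $n^p$ tensors
\[v_0^{\ot p}+(\Lambda_{i_1\dots i_p}-1)\,e_{i_1}\ot\dots\ot e_{i_p}.\]
Each of them arises from $\sum_je_j^{\ot p}$ by applying to every factor a matrix with columns $v_0,te_i,0,\dots,0$, where $t$ is an integer and $|t|\leq M+1$. Such a matrix is a product of $O(n)$ elementary and diagonal integer matrices with entries of absolute value at most $M+1$. The bound on the size follows.
\end{proof}

For even $n$ we still lack $1+s$. We build it from the symmetrizer of a hyperplane, using a frame of a three-dimensional subspace. This step is not needed for Theorem~\ref{thm:ideal}.

\begin{lemma}
\label{lem:even}
There is an absolute constant $n_0$ such that $1+s$ is constructible, at cost polynomial in $n$, for all even $n\geq n_0$.
\end{lemma}
\begin{proof}
Take general parameters $v_0,\dots,v_3\in E$ and $\xi_1,\xi_2,\xi_3\in E^*$, and ignore nonzero scalar factors. We have $E=E_0\oplus E_1$, where $E_0=\langle v_1,v_2,v_3\rangle$ and $E_1=\bigcap_i\ker\xi_i$. Let $\pi_0,\pi_1$ be the projections. The volume forms $v_1\wedge v_2\wedge v_3$ and $\xi_1\wedge\xi_2\wedge\xi_3$ of $E_0$ are networks in $\omega_E$, $\omega_E^*$ and the parameters. Hence so is $\pi_0$. Apply Lemmas~\ref{lem:odd} and~\ref{lem:frame} to $E_0$ with the frame $\pi_0v_0,v_1,v_2,v_3$. Every tensor on $E_0$ with fixed rational coordinates in the resulting basis $e_1,e_2,e_3$ is a network of size independent of $n$.

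The hyperplane $E'=E_1\oplus\langle e_1,e_2\rangle$ has odd dimension. Its volume forms are the contractions of $\omega_E$ with $e_3$ and of $\omega_E^*$ with $e_3^*$. By Lemma~\ref{lem:odd}, the operator $\Sigma'=(1+s)(\id_E-e_{33})^{\ot2}$ is a network. Checking on the four summands $E_i\ot E_j$ gives
\begin{equation}
\label{eq:patch}
\begin{aligned}
1+s={}&(\pi_1\ot\pi_1)\Sigma'(\pi_1\ot\pi_1)+\sum_{i=1}^3(\pi_1\ot e_{i1}+e_{i1}\ot\pi_1)\Sigma'(\pi_1\ot e_{1i}+e_{1i}\ot\pi_1)\\
&+\frac12\sum_{i,j=1}^3(e_{i1}\ot e_{j1}+e_{j1}\ot e_{i1})\Sigma'(e_{1i}\ot e_{1j}).
\end{aligned}
\end{equation}
Contracting $1-s$ with $X\in\End(E_0)$ gives $\phi(X)=\tr(X)\id_E-X$. We have $e_{il}=\phi(e_{ij})\phi(e_{jl})$ for $j\notin\{i,l\}$, and $9\pi_1=\phi(\pi_0)^2-4\pi_0$. Substitute these into \eqref{eq:patch}. By multilinearity, $1+s$ is a contraction of $\Sigma'$, eight copies of $1-s$, and one tensor in $\End(E_0)^{\ot8}$ whose coordinates are rational and independent of $n$.

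We have found a network in $\omega_E$, $\omega_E^*$ and the parameters which equals $f(v,\xi)(1+s)$ for a nonzero polynomial $f$. Its size is less than an absolute constant $n_0\geq5$. Let $n\geq n_0$. By the first fundamental theorem of invariant theory, $f$ is a polynomial in the pairings $\xi_i(v_j)$. Let $\prod_{t=1}^d\xi_{i_t}(v_{j_t})$ be one of its monomials; note that $d\leq n$. In the fixed coordinates of $E$, the squarefree monomial $\prod_{t=1}^d(\xi_{i_t})_t(v_{j_t})_t$ arises from no other product of pairings. So it has a nonzero coefficient in $f$.

It remains to remove the parameters. Say $E=A$, and let $v_j$ occur $m$ times. Take $m$ copies of $T$, contract their $B$-factors with one $\omega_B$ and their $C$-factors with one $\omega_C$. This network is symmetric in its $m$ legs of type $A$, for every $T$. At $I_n$, fixing the indices on the other legs gives every squarefree monomial of degree $m$ in the $a_i$. Substitute this network for the $m$ copies of $v_j$. Treat the $\xi_i$ in the same way, using $T^\vee$, $\omega_B^*$ and $\omega_C^*$. Since powers span the symmetric tensors, the result is $(1+s)\ot h(T)$ for a polynomial map $h$. Up to nonzero factors, the coordinates of $h(I_n)$ include all squarefree coefficients of $f$. Hence $h(I_n)\neq0$.
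\end{proof}

We call $n\geq3$ \emph{admissible} if it is odd or at least $n_0$. For admissible $n$, the operator $1+s$ and all $\Sigma_m$ are constructible, at cost polynomial in $n$ and $m$.

\begin{theorem}
\label{thm:universal}
Let $n$ be admissible and let $F:V\to U\ot W$ be a covariant with rational coefficients. There are a Kronecker-Koszul flattening $\Phi$ and a $G$-stable open set $\Omega\ni I_n$ such that, for every $t$, the $t$-minors of $\Phi$ and of $F$ generate the same ideal sheaf on $\Omega$.

Suppose that $F$ is a network of size at most $M$ in $T$, $T^\vee$ and constant tensors, each having at most $13$ factors and integer entries of absolute value at most $M$. Then the degree of $\Phi$ can be bounded by a polynomial in $n$ and $M$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:flattening}, it suffices to construct $F$. We introduce parameters $w=(v_0,\dots,v_n,\beta,\gamma)$ with $v_i\in A$, $\beta\in B^*$ and $\gamma\in C^*$. Let $\mathcal U$ be the open set of pairs $(T,w)$ for which the $v_i$ form a frame and the matrices $T(\gamma)\in A\ot B$ and $T(\beta)\in A\ot C$ are invertible. It contains $(I_n,w)$ for general $w$. On $\mathcal U$, the frame gives a basis $e_i$ of $A$, and the equalities
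\[T(\gamma)=\sum_ie_i\ot e_i',\qquad T(\beta)=\sum_ie_i\ot e_i''\]
define bases of $B$ and $C$. Let $g=g(T,w)\in G$ take the fixed bases to these three.

In this paragraph, networks are formed from constructible tensors and the parameters, and are considered up to units on $\mathcal U$. Contracting $n-1$ copies of $T(\gamma)$ with $\omega_A$ and $\omega_B$ gives the adjugate, hence $\sum_ie_i^*\ot(e_i')^*$. Together with $T(\gamma)$, it turns legs of type $A$ or $A^*$ into legs of type $B^*$ or $B$, preserving coordinates in the new bases. The same holds for $C$. So, by Lemma~\ref{lem:frame}, $g\Lambda$ is a network for every constant rational tensor $\Lambda$. Write $F$ as a network in $T$, $T^\vee$ and constant rational tensors. This is always possible, as $F(T)$ is a linear function of a tensor power of $T$. Replace each constant tensor $\Lambda$ by $g\Lambda$. By \eqref{eq:character}, applied to $T^\vee$ and to $F$, we obtain a network
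\[N(T,w)=f(T,w)F(T),\qquad\text{where $f$ is a unit on }\mathcal U.\]

For each parameter, occurring say $m$ times in $N$, replace its copies by one $\Sigma_m$. This leaves $m$ new legs. The resulting tensor $N'(T)$ is constructible and symmetric in each group of new legs. Contracting these legs with the tensor powers of the parameters recovers $N(T,w)$, up to a nonzero constant. Choose $w_1,\dots,w_l$ with $(I_n,w_j)\in\mathcal U$ so that the corresponding products of powers form a basis of the tensor product of symmetric powers. Let $h_1,\dots,h_l$ be the dual basis. Near $I_n$, and up to the same constant,
\[N'(T)=F(T)\ot\sum_{j=1}^lf(T,w_j)h_j.\]
The second factor is regular and nonzero at $I_n$, so $F$ is constructible.

Under the additional assumption, Lemma~\ref{lem:frame} bounds the size of $N$, and thus every $m$, by a polynomial in $n$ and $M$. The cost of $N'$ is then polynomial as well.
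\end{proof}

\begin{remark}
Each step of the construction is an explicit recipe, apart from the choice of $\mathcal S$ in Lemma~\ref{lem:delta}, which depends only on $n$. If $n+2$ is prime, one may take $m=n+1$ and let $\mathcal S$ be the complement of the diagonal, since all choices then differ by a permutation of the rows.
\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{Equations of a given degree}

Let $L_D\subset V^{\ot D}$ be the span of the tensors $T^{\ot D}$ for $T\in\sigma_r$. The degree $D$ part $I(\sigma_r)_D$ of the ideal consists of the forms $\ell(T^{\ot D})$, where $\ell$ annihilates $L_D$. We use the standard description of $L_D$ coming from the parametrization of $\sigma_r$, cf.~\cite{Rai12}.

Assume $r\leq n^2$. Let $R=A\ot A$, with standard basis $u_1,\dots,u_{n^2}$, and let
\[\mu:(A\ot R)\ot(B\ot R)\ot(C\ot R)\to V\]
be the contraction with $\sum_{i=1}^r(u_i^*)^{\ot3}$. It maps the tensors of rank at most one onto those of rank at most $r$. Define
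\[P_D=\mu^{\ot D}\,(\Sigma_D\ot\Sigma_D\ot\Sigma_D)\,(\mu^{\mathsf t})^{\ot D}\in\End(V^{\ot D}),\]
where the symmetrizers act on the $D$-th tensor powers of $A\ot R$, $B\ot R$ and $C\ot R$. The real matrix $X=\mu^{\ot D}(\Sigma_D\ot\Sigma_D\ot\Sigma_D)$ has image $L_D$, and $P_D$ is proportional to $XX^{\mathsf t}$. So $P_D$ is a symmetric integer matrix with image $L_D$. It commutes with $G$, since each factor does if we let $G$ act trivially on $R$.

\begin{proposition}
\label{prop:degreeD}
Let $n$ be admissible, $n\leq r\leq n^2$ and $D\geq1$. There is a Kronecker-Koszul flattening $\Phi$, of degree polynomial in $n$ and $D$, whose minors of size $\rk\Phi(I_n)+1$ vanish on $\sigma_r$. On a neighborhood $\Omega$ of $I_n$, these minors generate the same ideal sheaf as $I(\sigma_r)_D$.
\end{proposition}
\begin{proof}
By \eqref{eq:jucys}, a nonzero multiple $P$ of $P_D$ is a network of size $O(D^2)$ in constant tensors with at most $12$ factors and integer entries between $0$ and $D$. Consider the covariant
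\[F(T)=\langle T^\vee,T\rangle^D\,P\ot1+(T\ot T^\vee)^{\ot D}\ot s\ \in\ V^{\ot D}\ot\bigl((V^*)^{\ot D}\ot\End(A\ot A)\bigr).\]
Where $\delta(T)\neq0$ we have $T^\vee\neq0$, so the columns of $F$ locally generate the same module as $L_D$ and $T^{\ot D}$. There, the minors of size $\dim L_D+1$ generate the same ideal sheaf as $I(\sigma_r)_D$. As $I_n\in\sigma_r$, we have $\rk F(I_n)=\dim L_D$. Apply Theorem~\ref{thm:universal} and remove the zeros of $\delta$ from $\Omega$. The minors of $\Phi$ vanish on $\sigma_r\cap\Omega$, which is dense in the irreducible variety $\sigma_r$.

To bound the degree, write $F(T)=(\Lambda_1+\Lambda_2)\bigl((T\ot T^\vee)^{\ot D}\bigr)$, with one constant linear map for each summand. Both $\Lambda_i$ are networks of the same kind as $P$. We turn their sum into one network as follows. Give every vertex of $\Lambda_i$ an additional control factor. For control index $i$, the vertex is the old tensor. For control index $3-i$, its only nonzero entry is a $1$ in position $(1,\dots,1)$. For each pair of corresponding legs of $\Lambda_1$ and $\Lambda_2$, add a vertex with four factors: for control index $i$, it joins the leg of $\Lambda_i$ to a new leg and requires the index $1$ on the leg of $\Lambda_{3-i}$. Finally, a tree of vertices with at most three factors forces all control indices to be equal and to lie in $\{1,2\}$. This network equals $\Lambda_1+\Lambda_2$ and has size $O(D^2)$. Its vertices have at most $13$ factors, so the second part of Theorem~\ref{thm:universal} applies.
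\end{proof}

The following dimension count is the argument of Kumar and Volk \cite{KV22}, with the constants we need.

\begin{lemma}
\label{lem:count}
If $m\geq2$ and $1\leq r\leq(\frac13-\varepsilon)m^2$, then $\sigma_r\subset(\CC^m)^{\ot3}$ has a nonzero equation of degree $D=\lceil e^{2/\varepsilon}\rceil m^3$.
\end{lemma}
\begin{proof}
Put $K=\lceil e^{2/\varepsilon}\rceil$, $N=m^3$ and $p=mr$. The space of forms of degree $D=KN$ has dimension $\frac1{K+1}\binom{N+D}{N}\geq(K+1)^{N-1}$. The parametrization of $\sigma_r$ pulls them back to forms of degree $(D,D,D)$ in three groups of $p$ variables. These form a space of dimension at most
\[\binom{p+D}{p}^3\leq\Bigl((K+1)^p\bigl(1+\tfrac1K\bigr)^D\Bigr)^3\leq(K+1)^{3p}e^{3N}.\]
The number $N-3p\geq3\varepsilon N$ is a positive multiple of $m$, so $N-3p-1\geq\frac32\varepsilon N$. Hence $(K+1)^{N-3p-1}>e^{3N}$, and the pullback has a kernel.
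\end{proof}

\subsection{Secant and cactus varieties in the whole range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The assumptions give $n\leq r\leq n^2$ and $r\geq4$. Let $m=\min\{n,\lceil2\sqrt r\rceil\}$ and consider a coordinate subspace $V'=(\CC^m)^{\ot3}\subset V$. Either $m=n$ or $r\leq m^2/4$. In both cases the $r$-th secant variety in $V'$ is proper, so it has a nonzero homogeneous equation of some degree $D$. Pulling it back along the coordinate projection gives $f\in I(\sigma_r)_D$ and $T\in V'$ with $f(T)\neq0$.

Take $\Phi$ and $\Omega$ from Proposition~\ref{prop:degreeD}. For general $t\in\CC$, the tensor $I_n+tT$ lies in $\Omega$ and is not a zero of $f$. Hence some minor of $\Phi$ of size $\rk\Phi(I_n)+1$ is nonzero on it. On the other hand, \eqref{eq:cactus} for $V$ and for $V'$ shows that $I_n+tT$ lies in $\kappa_{6n-4}$ and in $\kappa_{n+6m-4}$. As $6m-4\leq12\sqrt r+2\leq13\sqrt r$, it lies in $\kappa_r$.

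Suppose $r\leq(\frac13-\varepsilon)n^2$, where we may assume $\varepsilon\leq\frac1{12}$. Then $r\leq(\frac13-\varepsilon)m^2$, so Lemma~\ref{lem:count} allows us to take $D=O_\varepsilon(n^3)$. This bounds the degree of $\Phi$.
\end{proof}

\begin{corollary}
\label{cor:whole}
For admissible $n\geq109$, the following are equivalent:
\begin{enumerate}
\item $14\leq r<\rgen(n)$;
\item $\sigma_r\neq\kappa_r$;
\item for some $m\leq n$ and some $t$, the $t$-minors of a Kronecker-Koszul flattening on $(\CC^m)^{\ot3}$, composed with the coordinate projection $V\to(\CC^m)^{\ot3}$, all vanish on $\sigma_r$ but do not all vanish on $\kappa_r$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (3) implies (2). Gorenstein schemes suffice in the definition of $\kappa_r$ \cite{BB14}, and those of length at most $13$ are smoothable \cite{CJN15}. Thus (2) implies (1).

Assume (1). If $r\leq n$, take $m=r$ and the tangency flattening \cite[Theorem 1.1]{DM26}. If $r\geq6n-4$, take $m=n$ and apply Theorem~\ref{thm:range}. Otherwise $110\leq r<6n-4$. Let $m$ be the largest odd number with $6m-4\leq r$. Then $19\leq m<n$ and $r\leq6m+7<m^3/(3m-2)$, so Theorem~\ref{thm:range} applies in dimension $m$.
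\end{proof}

The degree bound of Theorem~\ref{thm:range} carries over to the corollary, since $6m+7\leq m^2/4$ for all but finitely many $m$.

\begin{remark}
\label{rem:chromatic}
In \cite{DM26}, the rank of a Kronecker-Koszul flattening on $\sigma_r$ is bounded by $\chi_H(r)\rho$. Here $\rho=\prod_\lambda\binom{n-|\lambda|}{d_\lambda}$, and $\chi_H$ is the chromatic polynomial of the graph on $[k]$ which joins elements of a common block. For $r\geq5n-4$, every tensor satisfies this bound. Indeed, by \eqref{eq:block} the flattening comes from a $k$-linear map whose values on tuples of rank one tensors have rank at most $\rho$. By \cite[Theorem 1.2]{Lov26}, the rank of a linear flattening is at most $2n-1$ times its maximal rank on rank one tensors. Applying this to each argument in turn gives $\rk\Phi(T)\leq(2n-1)^k\rho$ for all $T$. If $\Phi\neq0$, all blocks have at most $n$ elements, and greedy coloring gives $\chi_H(r)\geq(r-3n+3)^k\geq(2n-1)^k$.
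\end{remark}

\subsection{Ideals of secant varieties}

For the second main result we recover $T$ from $I_n+T$ by a covariant.

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
We may assume $r\leq n^2$. Let $X,Y,Z\subset[n]$ be the three disjoint sets, and let $V'\subset V$ be the space of tensors supported on $X\times Y\times Z$. Define a covariant $\psi:V\to V$ by
\[\psi(S)_{xyz}=\sum S_{xy_1z_2}\,S_{x_2yz_1}\,S_{x_1y_2z}\,S^\vee_{x_1y_1z_1}\,S^\vee_{x_2y_2z_2},\]
summing over repeated indices. Let $S=I_n+T$ with $T\in V'$. By Lemma~\ref{lem:dual}, the sum equals $\sum_{i,j}S_{xij}S_{jyi}S_{ijz}$. A nonzero term with $i\neq j$ would need $i\in Y\cap Z$. The terms with $i=j$ give $\psi(I_n+T)=I_n$. Hence $\theta(S)=\delta(S)^2S-\psi(S)$ satisfies $\theta(I_n+T)=T$. Both $\psi$ and $\theta$ are covariants of degree $2\deg\delta+1$.

Let the ideal of $\sigma_r\subset V$ be generated in degrees at most $D$. Let $P_d^\perp$ be the orthogonal projection of $V^{\ot d}$ with kernel $L_d$. It is a rational polynomial in $P_d$, so it commutes with $G$. The entries of $P_d^\perp(S^{\ot d})$ span $I(\sigma_r)_d$. Consider the covariant
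\[F(S)=\sum_{d=1}^DP_d^\perp\bigl(\theta(S)^{\ot d}\bigr)\ot\psi(S)^{\ot(D-d)}\ot s^{\ot d}\ot1^{\ot(D-d)}\ \in\ V^{\ot D}\ot\End(A\ot A)^{\ot D}.\]
The tensors $s^{\ot d}\ot1^{\ot(D-d)}$ are linearly independent. So the entries of $F(I_n+T)$ generate the restriction of $I(\sigma_r)$ to $V'$. This is the ideal of the $r$-th secant variety in $V'$, because every equation of the latter pulls back to $I(\sigma_r)$ along the coordinate projection.

Take $\Phi$ and $\Omega$ from Theorem~\ref{thm:universal}. Scaling $a_x$ by $t$ and $b_x$ by $t^{-1}$ for all $x\in X$ takes $I_n+T$ to $I_n+tT$. As $\Omega$ is a $G$-stable neighborhood of $I_n$, it contains the whole affine space $I_n+V'$. Therefore the entries of $\Phi(I_n+T)$ and of $F(I_n+T)$ generate the same ideal.
\end{proof}

\section{Future directions}

\subsection{Away from the unit tensor}

Without the translation, Proposition~\ref{prop:degreeD} describes $\sigma_r$ only on the open set $\Omega$. Our flattenings are divisible by the invariant arising in Lemma~\ref{lem:volume}, so they vanish on all unstable tensors.

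\begin{question}[no translation]
Let $T\notin\sigma_r$ be concise. Is there a Kronecker-Koszul flattening whose rank at $T$ exceeds its maximal rank on $\sigma_r$?
\end{question}

\begin{question}[small even dimensions]
Does Theorem~\ref{thm:universal} hold for the finitely many even $n$ with $4\leq n<n_0$?
\end{question}

\subsection{Smaller flattenings}

Applications to explicit tensors would call for much more economical constructions.

\begin{question}[degree and size]
Does polynomial degree suffice for $r=\rgen(n)-1$? How large can $r$ be if the number of rows and columns is required to be polynomial in $n$?
\end{question}

\end{document}
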